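\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HL}{\mathrm{H}L}
\newcommand{\FL}{\mathrm{F}L}
\newcommand{\pair}[1]{\left\langle #1\right\rangle}

\title{A chain-rule proof of the comparison theorem\\ for non-invariant Chaplygin systems}
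\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of J\'o\'zwikowski and Respondek that compares the nonholonomic, vakonomic and unconstrained extremals of a non-invariant Chaplygin system. The idea is to extend the velocity of the trajectory to a horizontal vector field. One application of the chain rule then gives the variations of both the constraint and the Lagrangian, without adapted frames or the geometry of the second tangent bundle. No symmetry or non-degeneracy is assumed. The same argument proves their companion theorem on Lie groups.
\end{abstract}

\section{Introduction}

\paragraph{State of research.}
A Lagrangian and a distribution on a manifold determine two kinds of constrained motion. \emph{Nonholonomic} extremals make the action stationary under displacements that lie in the distribution. \emph{Vakonomic} extremals make it stationary under displacements that preserve the constraint to first order. In general neither class contains the other, so one asks:
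\begin{equation}\label{Q}\tag{Q}
\textbf{Which extremals of one kind are also extremals of the other?}
\end{equation}
The work closest to this note is the following.
\begin{itemize}
\item Rumiantsev \cite{Rum} gave a criterion in terms of the vakonomic multiplier. Favretti \cite{Fav} and Fernandez and Bloch \cite{FB} made it explicit for classes of systems with symmetry.
\item Cort\'es, de Le\'on, Mart\'in de Diego and Mart\'inez \cite{CLMM} approached \eqref{Q} by a constraint algorithm. Crampin and Mestdag \cite{CM} compared the dynamical vector fields of regular Lagrangians in frames adapted to the distribution.
\item J\'o\'zwikowski and Respondek \cite{JR} compared the variations themselves. Their main result, Theorem~4.8,\footnote{Numbers of statements and formulas in \cite{JR} refer to the latest arXiv version.} answers \eqref{Q} for any Lagrangian and any horizontal distribution on a principal bundle.
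\end{itemize}
The later studies \cite{Ter,Lew} concern Lagrangians of mechanical type. We know of no earlier proof of the full theorem of \cite{JR} other than the original one.

\paragraph{Crucial ideas.}
The theorem rests on two formulas, one for the variation of the constraint and one for the vertical variation of the Lagrangian. In \cite{JR} they are obtained by expressing the canonical flip of the second tangent bundle in an adapted frame and identifying the components of a variation.

We use a single vector field $U$ in place of the frame. If $U$ extends the velocity and $Z$ extends the displacement, then the variation of \emph{any} function $F$ of the velocity has two terms: the derivative of $F\circ U$ along $Z$, and the fibre derivative of $F$ along $\pa_tZ+[U,Z]$. Now choose $U$ to be a horizontal lift. For the constraint the first term is zero, and for the Lagrangian, varied vertically, it is by definition the horizontal derivative. The other quantities in the theorem come from the second term, again by their definitions.

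The expression $\pa_tZ+[U,Z]$ is classical. It is the variation of the Eulerian velocity of a fluid, often called the Lin constraint \cite{Bre,HMR}. For fields independent of time, our Lemma~\ref{lem:chain} amounts to the description of the Lie bracket in \cite[6.13]{KMS}, which \cite{JR} uses to discuss integrable distributions. Our contribution is the observation that this identity, with a horizontal $U$, replaces the whole frame computation.

\paragraph{Results.}
Section~\ref{sec:var} contains the chain-rule identity. In Section~\ref{sec:chap} we deduce all three parts of \cite[Thm.~4.8]{JR} under the original hypotheses, and Remark~\ref{rem:comp} compares the two proofs. Section~\ref{sec:lie} obtains \cite[Thm.~5.3]{JR} from the same argument, and Section~\ref{sec:ex} gives an example. No result of the papers cited above is used in the proofs.

\section{Preliminaries}

All objects are smooth, and $I=[t_0,t_1]$ with $t_0<t_1$.

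\paragraph{Derivatives.}
Let $F$ be a function on $\T Q$ with values in a finite-dimensional vector space. Its \emph{fibre derivative} is
\[
\pa_vF(v)\cdot w=\frac{\dd}{\dd s}\Big|_{0}F(v+sw),\qquad v,w\in\T_qQ.
\]
If $F$ is linear on fibres, this equals $F(w)$. In a chart on $Q$ we write $F=F(q,v)$, and the Lie bracket of vector fields is $[U,Z]=DZ\cdot U-DU\cdot Z$.

\paragraph{The fundamental lemma.}
Let $E$ be a vector bundle over $I$ and $\alpha$ a section of $E^*$. If $\int_I\pair{\alpha,e}\dd t=0$ for all sections $e$ of $E$ vanishing at $t_0$ and $t_1$, then $\alpha=0$. Indeed, identify $E^*$ with $E$ by a metric and take $e=(t-t_0)(t_1-t)\alpha$.

\section{Variations in constrained Lagrangian dynamics}\label{sec:var}

\paragraph{Variations and extremals.}
A \emph{generator} is a vector field $\xi(t)$ along a curve $q:I\to Q$. We call it \emph{proper} if $\xi(t_0)=0$ and $\xi(t_1)=0$. It generates the variation of $\dot q$ that reads $(q,\dot q,\xi,\dot\xi)$ in a chart. The derivative of $F$ along this variation is
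\begin{equation}\label{eq:delta}
\delta_\xi F=\pa_qF(q,\dot q)\cdot\xi+\pa_vF(q,\dot q)\cdot\dot\xi .
\end{equation}
This is linear in $\xi$. It does not depend on the chart, since it equals $\frac{\dd}{\dd s}\big|_0F(\dot q_s)$ for any family of curves $q_s$ that passes through $q$ at $s=0$ with derivative $\xi$. If $F$ also depends on time, $t$ is held fixed in \eqref{eq:delta}.

\begin{definition}[as in {\cite[Sec.~3]{JR}}]
Let $L:\T Q\to\R$ be a Lagrangian and $C\subset\T Q$ a distribution. A curve $q$ is an \emph{unconstrained extremal} if $\int_I\delta_\xi L\,\dd t=0$ for every proper $\xi$. A curve with $\dot q(t)\in C$ for all $t$ is
\begin{itemize}
\item a \emph{nonholonomic extremal} if this integral vanishes for every proper $\xi$ with values in $C$;
\item a \emph{vakonomic extremal} if it vanishes for every proper $\xi$ whose variation is tangent to $C$.
\end{itemize}
\end{definition}

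Below, $C$ is the kernel of a vector-valued 1-form $\omega$ that is surjective at each point. As a function on $\T Q$, such a form is a submersion with zero set $C$. Hence the variation is tangent to $C$ exactly when $\delta_\xi\omega=0$.

\paragraph{The chain rule.}
In the next lemma $\pa_tZ$ is taken at a fixed point of $Q$, while $\dd$ and the bracket are taken at a fixed time.

\begin{lem}\label{lem:chain}
Suppose that, near some instant, $\dot q(t)=U_t(q(t))$ and $\xi(t)=Z_t(q(t))$ for locally defined time-dependent vector fields $U$ and $Z$. Then near that instant, for every $F$,
\begin{equation}\label{eq:chain}
\delta_\xi F=\dd(F\circ U)\cdot\xi+\pa_vF(\dot q)\cdot w,
\qquad\text{where } w=\big(\pa_tZ+[U,Z]\big)_{q(t)} .
\end{equation}
\end{lem}

\begin{proof}
In any chart, $\dot\xi=\pa_tZ+DZ\cdot U=DU\cdot\xi+w$. Therefore
\[
\delta_\xi F=(\pa_qF+\pa_vF\cdot DU)\cdot\xi+\pa_vF\cdot w ,
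\]
and the expression in parentheses is the derivative of $q\mapsto F(q,U_t(q))$.
\end{proof}

\section{Non-invariant Chaplygin systems}\label{sec:chap}

\subsection{The geometry of the system}

A \emph{non-invariant Chaplygin system} consists of a right principal $G$-bundle $\pi:Q\to M$, a distribution $C=\HH Q$ complementary to $\V Q=\ker\pi_*$, and a Lagrangian $L:\T Q\to\R$. Neither $\HH Q$ nor $L$ has to be $G$-invariant. We first recall the objects that enter the statement of the theorem.

\paragraph{Lifts and brackets.}
Write $\wt X$ for the horizontal lift of a vector or vector field $X$ on $M$. For $b$ in the Lie algebra $\g$ of $G$, write $\wt b_q=\frac{\dd}{\dd s}\big|_0\,q\cdot\exp(sb)$. Each tangent vector to $Q$ is uniquely of the form $\wt Y+\wt b$, and the $\g$-valued 1-form $\omega(\wt Y+\wt b)=b$ has kernel $\HH Q$. Put
\[
\RR(X,Y)=\omega\big([\wt X,\wt Y]\big),\qquad \B(X,b)=\omega\big([\wt X,\wt b]\big).
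\]
The values of these at $q$ depend on $X$ and $Y$ only through their values at $\pi(q)$, because the extra terms in the Leibniz rule are horizontal. The field $[\wt X,\wt b]$ is vertical, since it projects to $[X,0]=0$.

\paragraph{Derivatives of the Lagrangian.}
The \emph{vertical} and \emph{horizontal derivatives} $\FL,\HL:\HH Q\to\g^*$ are given by
\[
\big\langle\FL(\wt X_q),b\big\rangle=\pa_vL(\wt X_q)\cdot\wt b_q,\qquad
\big\langle\HL(\wt X_q),b\big\rangle=\frac{\dd}{\dd s}\Big|_0L\big(\wt X_{q\cdot\exp(sb)}\big).
\]

\paragraph{Variations along a horizontal curve.}
Fix a curve $q:I\to Q$ with $\dot q\in\HH Q$ and put $X(t)=\pi_*\dot q(t)$. From now on $\RR,\B$ are evaluated at $q(t)$, and $\FL,\HL$ at $\dot q(t)$. Generators are the sums $\xi=\wt Y+\wt b$ with $Y(t)\in\T_{\pi(q(t))}M$ and $b(t)\in\g$. Such a generator is proper exactly when both $Y$ and $b$ vanish at $t_0$ and $t_1$.

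\begin{lem}\label{lem:two}
For every generator $\xi=\wt Y+\wt b$,
\begin{align}
\delta_\xi\omega&=\dot b+\B(X,b)+\RR(X,Y),\label{eq:omega}\\
\delta_{\wt b}L&=\pair{\HL,b}+\big\langle\FL,\dot b+\B(X,b)\big\rangle.\label{eq:L}
\end{align}
\end{lem}

\begin{proof}
The claims are local in $t$. Extend $X(t)$ and $Y(t)$, for each $t$, to constant vector fields in a chart on $M$, and apply \eqref{eq:chain} with $U=\wt X$ and $Z=\wt Y+\wt b$. Since $\omega(Z_t)=b(t)$ at every point, $\omega(\pa_tZ)=\dot b$. Thus $\omega(w)=\dot b+\B(X,b)+\RR(X,Y)$.

Take $F=\omega$. The first term of \eqref{eq:chain} vanishes because $\omega\circ U\equiv0$, and the second is $\omega(w)$. This is \eqref{eq:omega}.

Take $F=L$ and $Y=0$. The first term is $\pair{\HL,b}$ by definition. Now $w=\pa_t\wt b+[\wt X,\wt b]$ is vertical, so the second term is $\pair{\FL,\omega(w)}$. This is \eqref{eq:L}.
\end{proof}

\subsection{The comparison theorem}

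\begin{thm}[J\'o\'zwikowski--Respondek {\cite[Thm.~4.8]{JR}}]\label{thm:main}
Let $q$ be a horizontal curve of a non-invariant Chaplygin system.
\begin{enumerate}[(a)]
\item Suppose that $q$ is a nonholonomic extremal. Then it is an unconstrained extremal if and only if
\[
\Big\langle\HL-\frac{\dd}{\dd t}\FL,\,b\Big\rangle+\pair{\FL,\B(X,b)}=0
\qquad\text{for all } t\in I \text{ and } b\in\g .
\]
\item Suppose that $q$ is a nonholonomic extremal. Then it is a vakonomic extremal if and only if
\[
\int_I\pair{\HL,b}\dd t=\int_I\pair{\FL,\RR(X,Y)}\dd t
\]
whenever $Y(t)$ and $b(t)$ vanish at $t_0,t_1$ and satisfy $\dot b+\B(X,b)+\RR(X,Y)=0$.
\item Suppose that $q$ is a vakonomic extremal with multiplier $\lambda:I\to\g^*$, that is, an unconstrained extremal of $L-\pair{\lambda(t),\omega}$. Then it is a nonholonomic extremal if and only if
\[
\pair{\lambda,\RR(X,Y)}=0\qquad\text{for all } t\in I\text{ and } Y\in\T_{\pi(q(t))}M .
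\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $q$ be a nonholonomic extremal and let $\xi=\wt Y+\wt b$ be proper. Then $\int_I\delta_{\wt Y}L\,\dd t=0$, so \eqref{eq:L} gives
\begin{equation}\label{eq:action}
\int_I\delta_\xi L\,\dd t=\int_I\Big(\pair{\HL,b}+\big\langle\FL,\dot b+\B(X,b)\big\rangle\Big)\dd t .
\end{equation}

(a) The curve is an unconstrained extremal exactly when \eqref{eq:action} is zero for every $b(t)$ vanishing at $t_0,t_1$. Integrating the term $\langle\FL,\dot b\rangle$ by parts and applying the fundamental lemma gives the stated condition.

(b) The curve is a vakonomic extremal exactly when \eqref{eq:action} is zero for every proper $\xi$ with $\delta_\xi\omega=0$. By \eqref{eq:omega}, the last equation says that $\dot b+\B(X,b)=-\RR(X,Y)$. Substituting this into \eqref{eq:action} gives the stated condition.

(c) Now let $q$ be an unconstrained extremal of $L-\pair{\lambda,\omega}$. For every proper $\wt Y$, this hypothesis and \eqref{eq:omega} give
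\[
\int_I\delta_{\wt Y}L\,\dd t=\int_I\pair{\lambda,\delta_{\wt Y}\omega}\dd t=\int_I\pair{\lambda,\RR(X,Y)}\dd t .
\]
The curve is a nonholonomic extremal exactly when all these integrals vanish. By the fundamental lemma, this is the stated condition.
\end{proof}

\begin{remark}[Relation with the earlier proofs]\label{rem:comp}
The splitting $\xi=\wt Y+\wt b$ and the final deduction from \eqref{eq:omega} and \eqref{eq:L} follow \cite{JR}. The simplification lies in the proof of these two formulas, which correspond to Lemma~4.6 and formula (4.9) of that paper. There they require the following steps, none of which is needed here:
\begin{enumerate}[(i)]
\item the formula for the canonical flip, and hence for a variation, in an anholonomic frame (formulas (2.2), (2.3) and (3.1) there);
\item the splitting $\T\T Q=\T\HH Q\oplus_{\T Q}\T\V Q$ and the lifted connection form;
\item a trivialization of $Q$ and an adapted frame, with its transition matrices and structure functions (formula (4.5) and Proposition~4.5 there);
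\item the coordinate expressions of the vectors in $\T\T Q$ that define $\HL$ and $\FL$, and the decomposition of a variation into such vectors (Remark~4.7 there).
\end{enumerate}
Formula \eqref{eq:omega} alone is a form of the classical transpositional relation (see \cite{MB}). It can also be derived from Cartan's formula for the Lie derivative of a 1-form, as in the Griffiths formalism \cite{Hsu}, but this leaves \eqref{eq:L} to a separate argument. Lemma~\ref{lem:chain} gives both because it does not require $F$ to be linear in the velocity.
\end{remark}

\section{Left-invariant constraints on Lie groups}\label{sec:lie}

\paragraph{Geometric setting.}
Let $H$ be a Lie group with Lie algebra $\h$, and identify $\T H$ with $H\times\h$ by left translations. Let $\h=d\oplus d'$ be any splitting into subspaces, with projections $P$ and $P'$. The constraint $C=H\times d$ is the kernel of the $d'$-valued form $\omega(h,\eta)=P'\eta$, and $L(h,\eta)$ is arbitrary. Along a curve $h(t)$ with velocity $\eta(t)\in d$, define $p(t),f(t)\in\h^*$ by
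\[
p=\frac{\pa L}{\pa\eta},\qquad \pair{f,\zeta}=\frac{\dd}{\dd s}\Big|_0L\big(h\exp(s\zeta),\eta\big).
\]

\paragraph{The comparison theorem.}
Since $d'$ need not be a subalgebra, this need not be a Chaplygin system. The same proof nevertheless applies.

\begin{thm}[{\cite[Thm.~5.3]{JR}}]
Let $h(t)$ be a curve as above.
\begin{enumerate}[(a)]
\item If it is a nonholonomic extremal, then it is an unconstrained extremal exactly when $\pair{f-\dot p,b}+\pair{p,[\eta,b]}=0$ for all $t\in I$ and $b\in d'$.
\item If it is a nonholonomic extremal, then it is a vakonomic extremal exactly when
\[
\int_I\big(\pair{f,b}+\pair{p,P[\eta,b]}\big)\dd t=\int_I\pair{p,P'[\eta,a]}\dd t
\]
for all $a(t)\in d$ and $b(t)\in d'$ that vanish at $t_0,t_1$ and satisfy $\dot b+P'[\eta,a+b]=0$.
\item If it is an unconstrained extremal of $L-\pair{\lambda(t),\omega}$, where $\lambda:I\to(d')^*$, then it is a nonholonomic extremal exactly when $\pair{\lambda,P'[\eta,a]}=0$ for all $t\in I$ and $a\in d$.
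\end{enumerate}
\end{thm}

\begin{proof}
In Lemma~\ref{lem:chain}, let $U_t$ and $Z_t$ be the left-invariant extensions of $\eta(t)$ and $\xi(t)=a(t)+b(t)$. Then $w=\dot\xi+[\eta,\xi]$ and $\omega\circ U\equiv 0$, so
\[
\delta_\xi\omega=\dot b+P'[\eta,b]+P'[\eta,a],\qquad
\delta_bL=\pair{f,b}+\big\langle p,\dot b+[\eta,b]\big\rangle .
\]
These are \eqref{eq:omega} and \eqref{eq:L}, with $d'$ in place of $\g$, if we put (compare \cite[Rem.~5.7]{JR})
\begin{gather*}
X=\eta,\qquad Y=a,\qquad \RR(X,Y)=P'[\eta,a],\qquad \B(X,b)=P'[\eta,b],\\
\FL=p|_{d'},\qquad \pair{\HL,b}=\pair{f,b}+\pair{p,P[\eta,b]} .
\end{gather*}
The proof of Theorem~\ref{thm:main} uses only these two formulas and the splitting of generators. It therefore applies word for word and gives (a)--(c).
\end{proof}

\section{An example}\label{sec:ex}

Let $G=\R$ act on $Q=\R^3$ by translations in $z$, and let $\omega=\dd z-A(x,y,z)\,\dd x$. The constraint is non-invariant unless $A_z\equiv0$; here subscripts denote partial derivatives. The horizontal lifts of $\pa_x$ and $\pa_y$ are $\pa_x+A\pa_z$ and $\pa_y$. For $X=(\dot x,\dot y)$ and $Y=(Y^1,Y^2)$ we get
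\begin{gather*}
\RR(X,Y)=A_y(\dot yY^1-\dot xY^2),\qquad \B(X,b)=-A_z\dot x\,b,\\
\FL=L_{\dot z},\qquad \HL=L_z+A_z\dot x\,L_{\dot z}.
\end{gather*}
In part (a) of Theorem~\ref{thm:main} the two terms containing $A_z$ cancel, leaving the Euler--Lagrange equation $L_z=\frac{\dd}{\dd t}L_{\dot z}$. The condition in part (c) is $\lambda A_y\dot x=\lambda A_y\dot y=0$. So if neither $A_y$ nor the velocity ever vanishes, a vakonomic extremal with multiplier $\lambda$ is nonholonomic exactly when $\lambda\equiv0$.

\section*{Conclusions}

Both comparison theorems of \cite{JR} follow from identity \eqref{eq:chain}, applied once to the constraint form and once to the Lagrangian. Their proofs differ only in the choice of extensions: horizontal lifts and fundamental fields on a principal bundle, and left-invariant fields on a Lie group.

\end{document}
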